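\documentclass{amsproc}
\usepackage{amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\MV}{\mathcal M\mathcal V}
\newcommand{\GV}{\mathcal G\mathcal V}
\newcommand{\Glob}{\widehat{\mathbb G}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Alg}[1]{#1\textnormal{-Alg}}
\newcommand{\Cat}[1]{#1\textnormal{-Cat}}
\newcommand{\Op}[1]{#1\textnormal{-Op}}
\newcommand{\NOp}[1]{#1\textnormal{-Op}_0}
\newcommand{\Mult}[1]{#1\textnormal{-Mult}}
\newcommand{\EE}[1]{\mathop{E}\limits_{#1}}
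\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Higher operads and multitensors via the terminal graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batanin and Weber proved that normalised $\omega$-operads are equivalent to certain lax monoidal structures on globular sets, and also to operads over the monad for monoidal strict $\omega$-categories. They proved moreover that the algebras of a normalised operad are the categories enriched in the corresponding lax monoidal structure. We give a short proof of these results in every dimension. The two equivalences become cases of one theorem, which follows from a lifting lemma obtained by evaluating at the terminal enriched graph. The base monad is only required to preserve coproducts.
\end{abstract}

\maketitle

\section{Introduction}

Strict higher categories are built by repeated enrichment. The globular operads of \cite{Bat} describe weaker structures without any such induction, and one would like to recover enrichment from them. Batanin and Weber \cite{BW} showed how to do this, using lax monoidal structures, or \emph{multitensors}.

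Let $\T$ be the strict $\omega$-category monad on globular sets and let $M$ be the monoid monad. An $\omega$-operad is a cartesian monad morphism $A\to\T$, and it is \emph{normalised} when $A$ leaves $0$-cells unchanged. A $\T$-multitensor is a cartesian morphism into the multitensor $\T^\times(Z_1,\dots,Z_k)=\prod_i\T Z_i$. The main theorem of \cite{BW} gives
\[ \NOp{\T}\simeq\Mult{\T}\simeq\Op{M\T} \qquad\text{and}\qquad \Alg A\cong\Cat{\overline A}, \]
where $\NOp\T$ is the category of normalised operads and $\overline A$ is the multitensor corresponding to $A$. It has an analogue in each finite dimension. All of this is Theorem~\ref{thm:main} below.

The original proof obtains the two equivalences separately, from two monoidal functors. It relies on parametric right adjoints, generic factorisations and a property of $\T$ called tightness. The shortest treatment known to us, and the closest to ours, is that of Batanin, Cisinski and Weber \cite{BCW}, developed further by Weber \cite{Web}. There a distributive multitensor $E$ gives a monad $\Gamma E$ on enriched graphs. In the other direction, a multitensor $\overline A$ is constructed from any monad $A$ which fixes objects, and the monads of the form $\Gamma E$ are characterised as the distributive and path-like ones. The correspondence for operads over a cartesian base is then deduced.

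We keep $\Gamma$ and dispense with the other direction. Let $S$ be the base multitensor. The terminal graph has exactly one path of each length, so evaluating $\Gamma S$ there gives the coproduct of the objects $S(1,\dots,1)$. It follows that if $E\to S$ is cartesian and $H\to S$ is \emph{arbitrary}, then every transformation $\Gamma H\to\Gamma E$ over $\Gamma S$ comes from exactly one transformation $H\to E$ over $S$. The unit of an operad, its multiplication and the morphisms of operads are all transformations of this kind, so they all lift. Thus we need no separate construction of $\overline A$, no characterisation theorem, and no cartesianness of the base. The argument is unchanged if one admits only graphs with one object, and this yields the second equivalence at no further cost.

The ingredients are not new. The monad $\Gamma E$ and the description of its algebras are in \cite{BCW,Web}. They extend the free enriched category of \cite{Wol}, and the case of a classical operad is treated in \cite{Che}. Evaluation at a terminal object comes from Kelly's theory of clubs \cite{Kel}. It is used for $M\T$-operads in \cite[Theorem 5.9]{BW}, and \cite[Remark 7.8]{BW} notes that it also compares the collections underlying normalised operads and multitensors. Our contribution is to show that, in the form of Lemma~\ref{lem:lift}, it proves the whole correspondence. No result of \cite{BW,BCW,Web} is assumed.

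Section~\ref{sec:def} contains the definitions and Kelly's lemma, and Section~\ref{sec:paths} the construction $\Gamma$. In Section~\ref{sec:lift} we prove the lifting lemma and the general equivalence. Section~\ref{sec:strict} specialises this to $\T$ and its truncations.

\section{Multitensors, enriched graphs and operads}\label{sec:def}

In this section we fix terminology, mostly following \cite{BW}. Composition of morphisms is written $g\cdot f$. Throughout, $\V$ is a \emph{lextensive} category: it has finite limits and small coproducts, and for every family $(B_i)$ the coproduct functor
\[ \textstyle\prod_i\V/B_i\longrightarrow\V/\coprod_iB_i \]
is an equivalence. We use the standard consequences \cite{CLW} that the inverse is given by pullback along the injections, that injections are monic, and that coproducts are stable under pullback. In particular products distribute over coproducts. All presheaf categories are lextensive.

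Put $\MV=\coprod_{k\ge0}\V^k$. A functor $E:\MV\to\V$ is a family of functors $E_k:\V^k\to\V$, and it is \emph{distributive} when each $E_k$ preserves coproducts in each variable. We write $\EE{i}Z_i$ for $E(Z_1,\dots,Z_k)$ and $E_k1$ for $E_k(1,\dots,1)$.

\begin{definition}
A \emph{multitensor} on $\V$ is a functor $E:\MV\to\V$ with natural maps $u:Z\to E_1Z$ and $\sigma:\EE{i}\EE{j}Z_{ij}\to\EE{ij}Z_{ij}$ such that
\begin{equation}\label{eq:axioms}
\sigma\cdot uE=1,\qquad \sigma\cdot Eu=1,\qquad \sigma\cdot\sigma E=\sigma\cdot E\sigma.
\end{equation}
Here the pairs $(i,j)$ are ordered lexicographically. The first two equations are between endomorphisms of $\EE{i}Z_i$, and the third is between maps $\EE{i}\EE{j}\EE{l}Z_{ijl}\to\EE{ijl}Z_{ijl}$.
\end{definition}

Define $I$ by taking $I_1$ to be the identity and the other $I_k$ constant at the initial object $\emptyset$. For $E,F:\MV\to\V$ put
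\[ (E\circ F)_n=\coprod_{k\ge0}\ \coprod_{n_1+\dots+n_k=n}E_k(F_{n_1},\dots,F_{n_k}). \]
This is functorial in $E$ and $F$, and we need no other property of it. The data $u$ and $\sigma$ are transformations $I\to E$ and $E\circ E\to E$. A \emph{morphism of multitensors} is a transformation $\phi$ satisfying
\begin{equation}\label{eq:morphism}
\phi\cdot u=u,\qquad \phi\cdot\sigma=\sigma\cdot(\phi\circ\phi).
\end{equation}

\begin{example}\label{ex:cross}
For a monad $(T,\eta,\mu)$ on $\V$ put $T^\times(Z_1,\dots,Z_k)=\prod_iTZ_i$. Let $u=\eta$, and let $\sigma:\prod_iT\prod_jTZ_{ij}\to\prod_{ij}TZ_{ij}$ have components $\mu\cdot T\pr_j\cdot\pr_i$. On composing with the projections, the axioms \eqref{eq:axioms} reduce to the monad axioms. If $T$ preserves coproducts then $T^\times$ is distributive.
\end{example}

A \emph{graph} $X$ consists of a set of objects together with homs $X(a,b)\in\V$. A morphism $f:X\to Y$ is a function on objects together with maps $X(a,b)\to Y(fa,fb)$. Graphs form a category $\GV$, whose terminal object $1$ has one object and hom $1$.

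A \emph{path} $x:a\to b$ of length $k\ge0$ in $X$ is a sequence of objects $a=x_0,\dots,x_k=b$. We write $Xx\in\V^k$ for the sequence of homs $X(x_{i-1},x_i)$. A \emph{cutting of $x$ along $y$} consists of a path $y:a\to b$, of length $m\geq0$ say, and paths $x^i:y_{i-1}\to y_i$ for $1\le i\le m$ whose concatenation is $x$. Cuttings of $x$ correspond to the decompositions $k=k_1+\dots+k_m$ with $k_i\ge0$.

\begin{definition}
An \emph{$E$-category}, for a multitensor $E$, is a graph $X$ with a map $\kappa_x:E(Xx)\to X(a,b)$ for each path $x:a\to b$, such that
\begin{equation}\label{eq:cat}
\kappa_{(a,b)}\cdot u=1,\qquad \kappa_x\cdot\sigma=\kappa_y\cdot\EE{i}\kappa_{x^i}
\end{equation}
for all objects $a,b$ and all cuttings. An \emph{$E$-functor} is a graph morphism $f$ with $f\cdot\kappa_x=\kappa_{fx}\cdot\EE{i}f$ for all $x$. These form a category $\Cat E$.
\end{definition}

A natural transformation is \emph{cartesian} when its naturality squares are pullbacks. If the domain category has a terminal object $1$, then by the pasting lemma it suffices to check the squares at the maps $t:X\to1$.

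\begin{definition}
For a monad $B$, a \emph{$B$-operad} is a cartesian monad morphism $A\to B$. For a multitensor $S$, an \emph{$S$-multitensor} is a cartesian multitensor morphism $E\to S$. With the morphisms of monads over $B$, and of multitensors over $S$, these form categories $\Op B$ and $\Mult S$. We abbreviate $\Mult{T^\times}$ to $\Mult T$.
\end{definition}

The following is Kelly's observation \cite{Kel}. Note that nothing is assumed of $\gamma$.

\begin{lemma}\label{lem:terminal}
Let $\beta:F\to G$ and $\gamma:H\to G$ be transformations between functors whose domain has a terminal object, and let $\beta$ be cartesian. Then $\phi\mapsto\phi_1$ is a bijection from transformations $H\to F$ over $G$ to maps $H1\to F1$ over $G1$.
\end{lemma}

\begin{proof}
A transformation $\phi$ over $G$ with $\phi_1=p$ must satisfy $\beta_X\cdot\phi_X=\gamma_X$ and $Ft\cdot\phi_X=p\cdot Ht$. Since $FX$ is the pullback $GX\times_{G1}F1$, these equations define $\phi_X$ uniquely for any $p$ over $G1$, and they give $\phi_1=p$. For $f:X\to Y$, the maps $\phi_Y\cdot Hf$ and $Ff\cdot\phi_X$ both have projections $Gf\cdot\gamma_X$ and $p\cdot Ht$, so $\phi$ is natural.
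\end{proof}

\section{Monads of paths}\label{sec:paths}

We now recall the construction $\Gamma$ of \cite{BCW,Web}, keeping track of what each monad axiom says about $u$ and $\sigma$. In this section and the next, $\K$ denotes either $\GV$ or its full subcategory of graphs with object set $\{*\}$. The latter is a copy of $\V$. Both contain the terminal graph, and every argument applies to both.

For any functor $E:\MV\to\V$ and $X\in\K$, let $\Gamma EX$ be the graph with the objects of $X$ and homs
\[ \Gamma EX(a,b)=\coprod_{x:a\to b}E(Xx). \]
Denote the injections by $c_x$. A morphism $f$ acts by sending the summand $x$ to the summand $fx$, and a transformation $E\to F$ acts on each summand. So $\Gamma$ is a functor $[\MV,\V]\to[\K,\K]$. The graph $\Gamma E1$ has one object, with hom $\coprod_kE_k1$.

If $E$ is distributive, then the maps $c_y\cdot\EE{i}c_{x^i}$ exhibit $\Gamma E\,\Gamma FX(a,b)$ as the coproduct of the objects $\EE{i}F(Xx^i)$, taken over all cuttings of all paths $x:a\to b$. The same coproduct defines $\Gamma(E\circ F)X(a,b)$. We therefore have isomorphisms
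\begin{equation}\label{eq:comp}
1_\K\cong\Gamma I,\qquad \Gamma E\,\Gamma F\cong\Gamma(E\circ F),
\end{equation}
the second natural in distributive $E$ and arbitrary $F$. We treat them as identifications.

Now let $E$ be distributive, and let $u:I\to E$ and $\sigma:E\circ E\to E$ be any transformations. Put $A=\Gamma E$, $\eta=\Gamma u:1\to A$ and $\mu=\Gamma\sigma:A^2\to A$. These transformations are the identity on objects, and on homs they are determined by
\begin{equation}\label{eq:structure}
\eta=c_{(a,b)}\cdot u,\qquad \mu\cdot c_y\cdot\EE{i}c_{x^i}=c_x\cdot\sigma.
\end{equation}

\begin{proposition}\label{prop:paths}
\begin{enumerate}
\item If $(E,u,\sigma)$ is a multitensor, then $(A,\eta,\mu)$ is a monad. If $(A,\eta,\mu)$ is a monad, then the equations \eqref{eq:axioms} hold when every argument is $1$.
\item For a distributive multitensor $E$, the category $\Alg{\Gamma E}$ is isomorphic over $\K$ to the category of $E$-categories whose underlying graph lies in $\K$.
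\end{enumerate}
\end{proposition}

\begin{proof}
(1) For a path $x:a\to b$, equations \eqref{eq:structure} and the naturality of $u$ give
\begin{align*}
\mu\cdot\eta A\cdot c_x&=\mu\cdot c_{(a,b)}\cdot E_1c_x\cdot uE=c_x\cdot\sigma\cdot uE,\\
\mu\cdot A\eta\cdot c_x&=\mu\cdot c_x\cdot\EE{i}c_{(x_{i-1},x_i)}\cdot Eu=c_x\cdot\sigma\cdot Eu.
\end{align*}
Next cut $x$ along $y$ into paths $x^i$, cut each $x^i$ along $z^i$ into paths $x^{ij}$, and let $z$ be the concatenation of the $z^i$. By distributivity the maps $d=c_y\cdot\EE{i}c_{z^i}\cdot\EE{i}\EE{j}c_{x^{ij}}$, over all such choices, exhibit $A^3X(a,b)$ as a coproduct. Equations \eqref{eq:structure} and the naturality of $\sigma$ give
\begin{align*}
\mu\cdot\mu A\cdot d&=\mu\cdot c_z\cdot\EE{ij}c_{x^{ij}}\cdot\sigma E=c_x\cdot\sigma\cdot\sigma E,\\
\mu\cdot A\mu\cdot d&=\mu\cdot c_y\cdot\EE{i}c_{x^i}\cdot E\sigma=c_x\cdot\sigma\cdot E\sigma.
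\end{align*}
As the $c_x$ are monic, the monad axioms at $X$ are equivalent to \eqref{eq:axioms} at the sequences $Xx$, bracketed in all possible ways. Both claims follow, the second by taking $X=1$.

(2) A map $\xi:AX\to X$ satisfying the unit law is the identity on objects, so it amounts to a family of maps $\kappa_x=\xi\cdot c_x$. By \eqref{eq:structure}, the unit law and the restrictions of $\xi\cdot\mu=\xi\cdot A\xi$ along the injections $c_y\cdot\EE{i}c_{x^i}$ are exactly the equations \eqref{eq:cat}. The equation $f\cdot\xi=\xi\cdot Af$ for a morphism, restricted along the $c_x$, says that $f$ is an $E$-functor.
\end{proof}

\begin{example}\label{ex:MT}
Let $T$ be a coproduct preserving monad on $\V$. On one-object graphs $\Gamma T^\times$ is the functor $Z\mapsto\coprod_k(TZ)^k$, with the monad structure which defines $MT$ in \cite[Example 4.3]{BW}.
\end{example}

\section{Operads as multitensors}\label{sec:lift}

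Fix a distributive multitensor $(S,u^S,\sigma^S)$ on $\V$. A transformation $A\to\Gamma S$ between endofunctors of $\K$ is called \emph{normalised} when $A1$ has exactly one object. For cartesian transformations this is equivalent to the condition of \cite{BW} that $A$ preserve object sets up to bijection, as part (3) of the next lemma shows. The normalised operads form a full subcategory $\NOp{\Gamma S}$ of $\Op{\Gamma S}$. When $\K$ consists of one-object graphs, every operad is normalised.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item If $\varepsilon:E\to S$ is a cartesian transformation, then $E$ is distributive and $\Gamma\varepsilon$ is cartesian.
\item For such $\varepsilon$ and any transformation $H\to S$, the functor $\Gamma$ gives a bijection from transformations $H\to E$ over $S$ to transformations $\Gamma H\to\Gamma E$ over $\Gamma S$.
\item Every normalised cartesian $\alpha:A\to\Gamma S$ is isomorphic over $\Gamma S$ to $\Gamma\varepsilon$ for some cartesian $\varepsilon:E\to S$.
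\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image under $E$ of a coproduct cocone in one variable is the pullback along $\varepsilon$ of its image under $S$, and so is a coproduct cocone. For a path $x:a\to b$ of length $k$ in $X$, consider
\[ \begin{CD}
E(Xx) @>>> E_k1 @>>> \coprod_lE_l1\\
@V{\varepsilon}VV @V{\varepsilon}VV @VV{\coprod\varepsilon}V\\
S(Xx) @>>> S_k1 @>>> \coprod_lS_l1.
\end{CD} \]
The left square is a pullback because $\varepsilon$ is cartesian, and the right one by lextensivity. Summing the left column over $x$, and using the stability of coproducts, we see that the naturality square of $\Gamma\varepsilon$ at $X\to1$ is a pullback on each hom. It is a pullback on objects too, since $\Gamma\varepsilon$ is the identity there. Hence it is a pullback of graphs.

(2) Apply Lemma~\ref{lem:terminal} on each $\V^k$ and on $\K$. It identifies the first set with the families of maps $H_k1\to E_k1$ over $S_k1$, and the second with the maps $\coprod_kH_k1\to\coprod_kE_k1$ over $\coprod_kS_k1$. In these terms $\Gamma$ sends a family to its coproduct, and this is a bijection by lextensivity.

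(3) By lextensivity the only hom map of $\alpha_1$ is a coproduct of maps $P_k\to S_k1$. Put
\[ E(Z_1,\dots,Z_k)=P_k\times_{S_k1}S(Z_1,\dots,Z_k), \]
and let $\varepsilon$ be the second projection. Then $\varepsilon$ is cartesian and $\Gamma E1\cong A1$ over $\Gamma S1$. Both $\Gamma\varepsilon$ and $\alpha$ are cartesian, so Lemma~\ref{lem:terminal} extends this isomorphism and its inverse to mutually inverse transformations over $\Gamma S$.
\end{proof}

\begin{theorem}\label{thm:general}
For any distributive multitensor $S$ on a lextensive category, and for either choice of $\K$, the functor $\Gamma$ gives an equivalence $\Mult S\simeq\NOp{\Gamma S}$.
\end{theorem}

\begin{proof}
Under \eqref{eq:comp}, the functor $\Gamma$ carries the equations \eqref{eq:morphism} to the equations for a monad morphism. So by Proposition~\ref{prop:paths}(1) and Lemma~\ref{lem:lift}(1) it induces a functor $\Mult S\to\NOp{\Gamma S}$.

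Let $E'$ and $E$ be $S$-multitensors. By Lemma~\ref{lem:lift}(2), an operad morphism $\Gamma E'\to\Gamma E$ is $\Gamma\phi$ for a unique transformation $\phi$ over $S$. The two sides of each equation in \eqref{eq:morphism} have the same composite with $E\to S$ and the same image under $\Gamma$. They are therefore equal, by Lemma~\ref{lem:lift}(2) with $H=I$ and $H=E'\circ E'$. Thus the functor is fully faithful.

Let $\alpha:(A,\eta,\mu)\to\Gamma S$ be a normalised operad. By Lemma~\ref{lem:lift}(3) we may transport the monad structure and suppose that $A=\Gamma E$ and $\alpha=\Gamma\varepsilon$, with $\varepsilon$ cartesian and hence $E$ distributive. Then $\eta$ and $\mu$ are transformations $\Gamma I\to\Gamma E$ and $\Gamma(E\circ E)\to\Gamma E$. Since $\alpha$ is a monad morphism,
\[ \Gamma\varepsilon\cdot\eta=\Gamma u^S,\qquad \Gamma\varepsilon\cdot\mu=\Gamma\bigl(\sigma^S\cdot(\varepsilon\circ\varepsilon)\bigr). \]
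So Lemma~\ref{lem:lift}(2) provides $u$ and $\sigma$ with $\Gamma u=\eta$ and $\Gamma\sigma=\mu$, for which $\varepsilon$ satisfies \eqref{eq:morphism}.

It remains to check \eqref{eq:axioms}. The two sides of each axiom are transformations into some $E_n$, between functors on $\V^n$. They have the same composite with $\varepsilon$, because $\varepsilon$ preserves $u$ and $\sigma$ and the axiom holds in $S$. They agree at $(1,\dots,1)$ by Proposition~\ref{prop:paths}(1). By Lemma~\ref{lem:terminal} they are equal.
\end{proof}

Taking one-object graphs and $S=T^\times$, we obtain \cite[Theorem 5.9]{BW} without its hypothesis that $T$ be a parametric right adjoint monad.

\begin{corollary}\label{cor:MT}
For any coproduct preserving monad $T$ on a lextensive category, $\Mult T\simeq\Op{MT}$. \qed
\end{corollary}

For $\K=\GV$, the formula of \cite{BW} for the inverse equivalence can be read off. Let $[Z_1,\dots,Z_k]$ be the graph with objects $0,\dots,k$, whose hom from $i-1$ to $i$ is $Z_i$ and whose other homs are $\emptyset$. Every path $0\to k$ other than $(0,1,\dots,k)$ uses a hom $\emptyset$, and so contributes $\emptyset$ to the coproduct defining $\Gamma E$ when $E$ is distributive. Hence if $A\cong\Gamma E$, then $E$ is isomorphic to the functor
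\begin{equation}\label{eq:bar}
\overline A(Z_1,\dots,Z_k)=\bigl(A[Z_1,\dots,Z_k]\bigr)(0,k).
\end{equation}
By \eqref{eq:structure}, its unit is the hom map of $\eta$ at $[Z]$, and its substitutions are the restrictions to summands of the hom maps of $\mu$ at $[Z_1,\dots,Z_k]$ from $0$ to $k$. This is the multitensor $\overline A$ of \cite{BW}.

\section{Strict $n$-categories and normalised $\T$-operads}\label{sec:strict}

To finish we must recognise $\T$ as a monad of paths, which is a classical calculation \cite{Wol}, \cite[Appendix F]{Lei}. We include it in a form which covers all dimensions at once.

\begin{lemma}\label{lem:free}
Let $\W$ have finite products and small coproducts. Let $U:\W\to\V$ preserve coproducts, reflect isomorphisms and have a left adjoint $L$, and put $T=UL$. Then $T$ preserves coproducts, and the forgetful functor $\Cat{\W}\to\GV$ has a left adjoint whose monad is $\Gamma T^\times$. Here $\W$ carries its cartesian monoidal structure.
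\end{lemma}

\begin{proof}
Both $U$ and $L$ preserve coproducts. Since $U$ also preserves products and reflects isomorphisms, products distribute over coproducts in $\W$. So for a graph $X$ there is a $\W$-category $\Phi X$ with the same objects, with homs $\coprod_{x:a\to b}\prod_iLX(x_{i-1},x_i)$, and with composition given by concatenation of paths.

A graph morphism $f$ from $X$ to the underlying graph of a $\W$-category $C$ amounts to an object function and maps $LX(a,b)\to C(fa,fb)$. These extend uniquely to a $\W$-functor $\Phi X\to C$: on the summand $x$, take their product and compose in $C$. Thus $\Phi$ is the left adjoint, and its monad has functor $\Gamma T^\times$ and unit $\Gamma u$.

The multiplication underlies the counit at $\Phi X$. On the summand $y$ this is $\prod_ie$ followed by concatenation, where $e$ is the counit of $L\dashv U$. Restrict it to the summand $\prod_iLU\prod_jLZ_{ij}$ given by a cutting of $x$ along $y$, where the $Z_{ij}$ are the homs along $x^i$. By naturality of $e$ at injections and projections, the restriction lands in the summand $x$ and has components $e_{LZ_{ij}}\cdot LU\pr_j\cdot\pr_i$. Applying $U$ gives the map $\sigma$ of Example~\ref{ex:cross}, so the multiplication is $\Gamma\sigma$.
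\end{proof}

For $0\le n\le\omega$ let $\Glob_{\le n}$ be the presheaf category of $n$-globular sets. The forgetful functor from strict $n$-categories to $\Glob_{\le n}$ is monadic \cite[Appendix F]{Lei}, and $\T_{\le n}$ denotes its monad, so that $\T=\T_{\le\omega}$. As usual, $(1+n)$-globular sets are identified with graphs enriched in $\Glob_{\le n}$, and strict $(1+n)$-categories with categories enriched in strict $n$-categories. Since $1+\omega=\omega$, the infinite-dimensional case needs no separate treatment.

\begin{theorem}[Batanin and Weber]\label{thm:main}
For $0\le n\le\omega$ there are equivalences of categories
\[ \NOp{\T_{\le1+n}}\simeq\Mult{\T_{\le n}}\simeq\Op{M\T_{\le n}}. \]
The first sends a normalised operad $A$ to the multitensor $\overline A$ of \eqref{eq:bar}, and there is an isomorphism $\Alg A\cong\Cat{\overline A}$ commuting with the forgetful functors to $\Set$. The algebras of the corresponding $M\T_{\le n}$-operad are the one-object $\overline A$-categories.
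\end{theorem}

\begin{proof}
Coproducts of strict $n$-categories are disjoint unions. So Lemma~\ref{lem:free} applies to their forgetful functor to $\V=\Glob_{\le n}$. It shows that $\T_{\le n}$ preserves coproducts and that $\T_{\le1+n}\cong\Gamma\T_{\le n}^\times$ as monads on $\GV$. Now apply Theorem~\ref{thm:general} to $S=\T_{\le n}^\times$. All graphs give the first equivalence, and one-object graphs give the second. Since $A\cong\Gamma\overline A$ as monads, the statements about algebras are Proposition~\ref{prop:paths}(2).
\end{proof}

\begin{remark}
On the way to this theorem, \cite[Theorems 7.6 and 7.7]{BW} show that $A\mapsto\overline A$ is a strong monoidal equivalence. It goes from normalised cartesian transformations into $\T$, under composition, to cartesian transformations into $\T^\times$, under $\circ$. We did not need these monoidal categories, but the statement follows from the above. Lemma~\ref{lem:lift} says that $\Gamma$ is an equivalence between them, with inverse \eqref{eq:bar}. The isomorphisms \eqref{eq:comp} lie over $\T$, because its unit and multiplication are $\Gamma u$ and $\Gamma\sigma$. They are coherent because the associativity and unit constraints of $\circ$ only reindex summands, so that both sides of each coherence equation act as the identity on every summand. Hence $\Gamma$ and its inverse are strong monoidal, and the same argument applies in finite dimensions.
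\end{remark}

\end{document}
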